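\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\RG}{\mathbb R\Gamma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\x}{\mathbf x}
\newcommand{\calt}{\mathrm{calt}}
\newcommand{\cl}{\mathrm{cl}}
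\newcommand{\KH}{\mathrm{KH}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\title[Canonical alteration closure]{Canonical alteration closure and big Cohen-Macaulay modules in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Epstein, McDonald, R.G.\ and Schwede proved colon capturing on parameter ideals for several closure operations built from regular alterations in equal characteristic zero. We show that the largest of these, canonical alteration closure, is the module closure of a balanced big Cohen-Macaulay module. In particular it satisfies Dietz's generalized colon capturing axiom, which answers one of their questions.

We also show that ``module'' cannot be improved to ``algebra'' in any dimension $d\ge3$. In the same examples, canonical alteration closure is not persistent, and the closure of an ideal contains an element that lies outside the tight closure modulo all but finitely many primes. This answers a second of their questions in the negative.
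\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Colon capturing is the property that links tight closure to big Cohen-Macaulay modules. Dietz \cite{Dietz} isolated a form of it, \emph{generalized colon capturing}, which applies to all finitely generated modules. Together with some formal axioms, it is enough to produce a big Cohen-Macaulay module. The axiom holds for tight closure, for closures coming from big Cohen-Macaulay modules, and for those coming from lim Cohen-Macaulay sequences \cite{BHM}.

In equal characteristic zero, Epstein, McDonald, R.G.\ and Schwede \cite{EMRS} introduced closure operations that use resolution of singularities in place of Frobenius. The smallest is the Koszul-Hironaka closure $I^{\KH}$ of an ideal. The largest is the \emph{canonical alteration closure}
\[
L_M^{\calt}=\bigcap_{Y\to\Spec R}L_M^{\cl_{\Gamma(\omega_Y)}},\qquad\text{where}\quad
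L_M^{\cl_B}=\{u\in M\mid u\otimes b\in\im(L\otimes B\to M\otimes B)\text{ for all }b\in B\}
\]
and $Y$ runs over regular alterations. For parameters $x_1,\dots,x_k$ and $t>a$, their Theorem A states that
\begin{equation}\label{eq.old}
(x_1^t,x_2,\dots,x_k)^{\KH}:x_1^a\subseteq(x_1^{t-a},x_2,\dots,x_k)^{\KH},\qquad
(x_1,\dots,x_{k-1})^{\KH}:x_k\subseteq(x_1,\dots,x_{k-1})^{\KH}.
\end{equation}
Their Theorem C shows that the two closures agree on parameter ideals. Generalized colon capturing was left open \cite[Section 8]{EMRS}. One cannot hope for it on the KH side. A closure that is functorial on modules satisfies $I^{\cl}I^{\cl}\subseteq(I^2)^{\cl}$, and KH closure does not \cite[Section 5.2]{EMRS}. What remains is the following.

\begin{question*}
Is canonical alteration closure induced by a big Cohen-Macaulay module, or even by an algebra?
\end{question*}

For modules the answer is yes, and the proof does not use reduction modulo $p$.

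\begin{thmA}[Theorem \ref{thm.main}, Corollary \ref{cor.gcc}]
Suppose $R$ is an excellent local domain of equal characteristic zero with a dualizing complex. Then there is a balanced big Cohen-Macaulay $R$-module $B$ such that
\[
L_M^{\calt}=L_M^{\cl_B}
\]
for all finitely generated modules $L\subseteq M$. In particular, canonical alteration closure satisfies Dietz's generalized colon capturing axiom.
\end{thmA}

For domains, \eqref{eq.old} is thus the special case of parameter ideals. For algebras the answer is no.

\begin{thmB}[Theorem \ref{thm.noalg}]
For every $d\ge3$ there is a $d$-dimensional normal graded domain $S$, of finite type over $S_0=\Q$ and with an isolated singularity, with the following property. Over $R=S_{S_+}$, there is no $R$-algebra $C$ such that $L_M^{\calt}=L_M^{\cl_C}$ for all finitely generated $L\subseteq M$.
\end{thmB}

R.G.\ \cite[Theorem 4.6]{RG} showed that Dietz's axioms do not imply her algebra axiom. Theorem B is more surprising, because the characteristic $p$ counterpart of $\calt$ is tight closure itself \cite[Section 7]{EMRS}, and over complete local domains tight closure comes from a big Cohen-Macaulay algebra.

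\subsection{Reduction modulo $p$}
For parameter ideals, and for ideals with a suitable finite phantom resolution, $I^{\calt}$ reduces to $I_p^*$ for all $p\gg0$ \cite[Theorem C and Appendix]{EMRS}. See \cite{RVS} for related results on thresholds. For general ideals, the example of Brenner and Katzman \cite{BK} shows that equality can fail for infinitely many $p$. It is asked in \cite[Section 8.2]{EMRS} whether an element of $I^{\calt}$ must still lie in $I_p^*$ for infinitely many $p$. It need not.

\begin{thmC}[Theorem \ref{thm.persist}, Corollary \ref{cor.modp}]
The ring $S$ of Theorem B has a homogeneous $S_+$-primary ideal $I$ and an element $u\in I^{\calt}$ such that:
\begin{enumerate}
\item $u\notin(IT)^{\calt}$ for some normal domain $T\supseteq S$ of finite type over $S$;
\item $u_p\notin I_p^*$ for all but finitely many primes $p$.
\end{enumerate}
\end{thmC}

\subsection{The methods}
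We test the closure by maps into a single module $\HH$, the limit of the top local cohomology of all regular alterations. No element of $R^+$ of very small valuation kills a given nonzero element of $\HH$. On the other hand, such elements do kill the higher Koszul cohomology of $\HH$. Gabber's device \cite{Gabber} of localizing a countable product then yields $B$.

The second of these facts is an almost vanishing statement in the sense of Roberts, Singh and Srinivas \cite{RSS}, who treated $H^2_\m$ of graded rings using the Albanese map. Killing a class by a root of a well-chosen polynomial goes back to Heitmann \cite{Heitmann}. Brenner and St\"abler \cite{BS} used multisections of projective bundles for this purpose on curves. Our reduction to one rational function at a time imitates Tate's acyclicity proof \cite{Tate}.

Theorems B and C play the Bogomolov-Sommese theorem against Kawamata-Viehweg vanishing. The vector bundle involved is suggested by the Kodaira-Spencer map of the Picard curves $y^3=\prod_{i=0}^3(s-t_i)$, cf.\ \cite{DM}. We use no Hodge theory directly.

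\section{Background}

\begin{setting}\label{set}
Through Section \ref{sec.cc}, $(R,\m)$ is an excellent local domain containing $\Q$, with a dualizing complex, of dimension $d\ge1$. (Theorem A is trivial for fields.) We write $(-)^\vee$ for Matlis duality, $K$ for an algebraic closure of the fraction field, and $R^+$ for the integral closure of $R$ in $K$.
\end{setting}

\subsection{Regular alterations}
Let $Y$ range over the integral regular alterations that are projective over $R$, with function field embedded in $K$. By Chow's lemma and resolution of singularities these form a cofiltered system, and every component of a regular alteration is dominated by one of them. Set
\[
W_Y=\Gamma(Y,\omega_Y),\qquad \HH_Y=H^d_\m(\RG(Y,\cO_Y)),\qquad \HH=\varinjlim_Y\HH_Y,\qquad \cA^i=\varinjlim_YH^i(Y,\cO_Y).
\]
The last two are $R^+$-modules, and $\cA^0=R^+$. By Grauert-Riemenschneider vanishing \cite{Mur} and duality,
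\begin{equation}\label{eq.GR}
\RG_\m\RG(Y,\cO_Y)\simeq\HH_Y[-d],\qquad \HH_Y=W_Y^\vee .
\end{equation}
For $Y'\to Y$ the trace $\Tr:W_{Y'}\to W_Y$ is split surjective, since pulling back a form and taking the trace multiplies it by the degree. Hence any cofinal family of $Y$ computes $\calt$, and each $\HH_Y\to\HH$ is injective.

\subsection{Closure operations}
Both $\calt$ and $\cl_B$ are functorial and residual, so they are determined by the closure of $0$ in each module.

\begin{lemma}\label{lem.dual}
Suppose $M$ is finitely generated and $u\in M$.
\begin{enumerate}
\item For any $R$-module $N$, we have $u\in0_M^{\cl_{N^\vee}}$ if and only if every $R$-linear map $M\to N$ kills $u$.
\item We have $u\in0_M^{\calt}$ if and only if every $R$-linear map $M\to\HH$ kills $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from $M\otimes N^\vee\cong\Hom(M,N)^\vee$. For (2), use $\Hom(M,\HH_Y)\cong(M\otimes W_Y)^\vee$ and the fact that every map $M\to\HH$ lands in some $\HH_Y$.
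\end{proof}

\begin{lemma}\label{lem.BS}
If a finitely generated ideal $\fa\subseteq R^+$ kills $h\in\HH$, then so does the integral closure $\overline{\fa^d}$.
\end{lemma}
\begin{proof}
Let $c\in\overline{\fa^d}$. Choose $Y$ so that $h\in\HH_Y$ and so that $S_Y=\Gamma(\cO_Y)$ contains $c$ and generators of $\fa$. Let $\fa_0\subseteq S_Y$ be the ideal they generate. For large $Y$ we have $c\in\overline{\fa_0^d}$. Locally on $S_Y$, the ideal $\fa_0$ has a reduction $J$ with $d$ generators. The Brian\c con-Skoda theorem $\overline{J^d}\subseteq J^{\KH}\subseteq J^{\calt}$ of \cite[Theorem B and Section 6.2]{EMRS} then gives $cW_Y\subseteq\fa_0W_Y$. As $h\in W_Y^\vee$ vanishes on $\fa_0W_Y$, we get $ch=0$.
\end{proof}

\section{Annihilators of small valuation}

In this section $v$ denotes a real valuation of $K$ that is nonnegative on $R^+$. Following \cite{RSS}, an $R^+$-module is \emph{$v$-almost zero} if each of its elements is killed by elements $c\in R^+$ with $v(c)$ arbitrarily small. This property passes to subquotients, extensions and direct limits.

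\subsection{Top local cohomology}

\begin{proposition}\label{prop.top}
For each $0\ne h\in\HH$ there are $v$ and $\delta>0$ such that $ch\ne0$ for all $c\in R^+$ with $v(c)<\delta$.
\end{proposition}
\begin{proof}
Choose $Y$ such that $h\in\HH_Y$ and $\m\cO_Y$ defines a divisor with simple normal crossings support. Choose a maximal ideal $\n$ of $S=\Gamma(\cO_Y)$ at which $h$ has a nonzero component. Let $Y_\n=Y\times_S\Spec S_\n$, let $E_1,\dots,E_r$ be the components of its closed fiber, and let $v$ extend $\ord_{E_1}$.

\emph{Step 1. There is $C>0$ with $\ord_y(g)\le Cv(g)$ for all $y\in Y_\n$ and $0\ne g\in S$.}
The ring $S_\n$ is normal and excellent. By Rees's form of Izumi's theorem \cite{Rees,HS}, any two divisorial valuations centered at $\n$ are linearly comparable on it. So in $\Div(g)=\sum m_lE_l+G$, where $G$ contains no $E_l$, each $m_l$ is at most a fixed multiple of $v(g)$. This settles $d=1$. For $d\ge2$ it suffices to treat closed points $y\in E_j$. With $A$ very ample,
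\[
\operatorname{mult}_yG\le\operatorname{mult}_y(G|_{E_j})\le(G\cdot E_j\cdot A^{d-2})=-\sum_lm_l\,(E_l\cdot E_j\cdot A^{d-2}),
\]
and the claim follows.

\emph{Step 2. If $t\in\Q_{>0}$ and $tCv(g)<1$, then $g^th\ne0$.}
Choose $f:Y'\to Y$ with $g^t\in\Gamma(\cO_{Y'})$. A valuation $\nu$ centered at a point $y$ of the regular scheme $Y$ satisfies $\nu(g)\le A_Y(\nu)\ord_y(g)$, where $A_Y$ is the log discrepancy \cite[Proposition 5.10]{JM}. Thus every prime divisor $F$ of $Y'$ over $Y_\n$ satisfies $\ord_F(g^t)<1+\ord_F(K_{Y'/Y})$. Both sides are integers, so $\Div(g^t)\le K_{Y'/Y}$ over $Y_\n$. For $w\in(W_Y)_\n$ it follows that $f^*w/g^t\in(W_{Y'})_\n$. Hence $\Tr(g^tW_{Y'})_\n=(W_Y)_\n$, and so $g^th\ne0$. (Compare \cite[Section 3]{RVS}.)

\emph{Step 3.} Suppose $c\ne0$ kills $h$. The Galois group of $K$ over the function field of $Y$ acts semilinearly on $\HH$ and fixes $h$. So the ideal $\fa$ generated by the conjugates of $c$ kills $h$. The minimal polynomial $c^n+g_1c^{n-1}+\dots+g_n=0$ has $g_i\in S\cap\fa^i$, and $v(g_i)\le iv(c)$ for some $i$. Then $g_i^{d/i}\in\overline{\fa^d}$ kills $h$ by Lemma \ref{lem.BS}. Step 2 forces $v(c)\ge1/(Cd)$.
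\end{proof}

\subsection{Higher cohomology}

\begin{proposition}\label{prop.almost}
For every $v$ and every $i>0$, the module $\cA^i$ is $v$-almost zero.
\end{proposition}

We first treat one universal \v Cech cocycle. Fix $n,r\ge1$ and indeterminates $t$ and $a=(a_{ij})$, for $1\le i\le n$ and $|j|\le r$. Put
\[
\Sigma=\Q[a,t^{\pm1},z]\Big/\Big(z^n+\sum_{i,j}a_{ij}t^jz^{n-i}\Big).
\]
Solving for $a_{n0}$ shows that $\Sigma$ is a polynomial ring over $\Q[t^{\pm1}]$ in $z$ and the remaining $a_{ij}$. We call these, together with $t$, the \emph{free variables}.

\begin{lemma}\label{lem.universal}
There is a constant $C$ with the following property. For each rational $\delta>0$ there are $c\ne0$, $z_+$ and $z_-$ in $\Sigma^+$ such that:
\begin{enumerate}
\item $cz=z_++z_-$, where $z_+$ is integral over $\Q[a,t]$ and $t^{-\delta}z_-$ is integral over $\Q[a,t^{-1}]$;
\item $c$ satisfies a monic equation whose $l$th coefficient lies in $\Q[a,t]$ and has degree at most $2l\delta$;
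\item if $c$ has degree $m$ and norm $g$ over $\Sigma$, then every exponent of a free variable in $g$ has absolute value at most $Cm\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Compactify $\Spec\Q[a,t]$ to a product of a projective space and $\PP^1$. Let $X$ be its normalization in the fraction field of $\Sigma$, and let $q=\dim X\ge2$. Let $H_a$ and $H_t$ be the pullbacks of the two hyperplanes at infinity, so that $H=H_a+H_t$ is ample. The open set $U=X\setminus H_a$ is covered by the normalizations $U_\pm$ of $\Spec\Q[a,t^{+1}]$ and $\Spec\Q[a,t^{-1}]$. The function $z$ on $U_+\cap U_-$ defines a class in $H^1(U,\cO_U)=\varinjlim_jH^1(X,jH_a)$. Lift it to $L=\cO_X(jH_a)$ for some $j\ge1$, and let
\[
0\to L\to V\to\cO_X\to0
\]
be the corresponding extension. The bundle $V$ is nef.

Let $p:P=\PP(V)\to X$ be the bundle of rank one quotients, and let $D$ be the section given by $V\to\cO_X$. Then $\cO(D)=\cO_P(1)\otimes p^*L^{-1}$, so $\cO_P(1)|_D$ is trivial and $\cO(-D)|_D=L$. The kernel of $p^*V\to\cO_P(1)$ is $\cO(-D)$, and it lifts the inclusion $\cO(-D)\subseteq\cO_P$ to $p^*V$. So our class dies in $H^1(P,p^*L(D))$. Therefore
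\[
z=w_++w_-\quad\text{with}\quad w_\pm\in\Gamma(p^{-1}U_\pm,\cO(D)).
\]

For rational $\epsilon>0$ the class $\cO_P(1)+\epsilon H$ is ample. Let $Z$ be a general member of a very ample multiple $k(\cO_P(1)+\epsilon H)$. Then $Z$ is integral of degree $k$ over $X$, and $G=Z\cap D$ is an integral divisor of class $k\epsilon H$ on $D\cong X$. Both $L$ and $\cO(jH)\otimes L^{-1}$ are globally generated. So for large and divisible $N$,
\begin{align*}
h^0(Z,N\delta H-ND)&\ge h^0(Z,N\delta H)-\sum_{l=0}^{N-1}h^0(G,N\delta H+lL)\\
&\ge\frac{k(H^q)N^q}{q!}\big(\delta^q-q\epsilon(\delta+j)^{q-1}\big)-O(N^{q-1}).
\end{align*}
For small $\epsilon$ this is positive. View a nonzero section as a rational function on $Z$, let $c$ be an $N$th root of it, and set $z_\pm=cw_\pm$.

Every valuation $\nu$ that is trivial on $\Q$ satisfies $\nu(c)\ge\nu(D)-\delta\nu(H)$. The valuative criterion for integrality gives (1), since $t^{-1}$ is an equation for $H_t$ on $U_-$. All conjugates $c'$ of $c$ over $\Q(a,t)$ satisfy $\nu(c')\ge-\delta\nu(H)$, and this gives (2). It also gives $\nu(g)\ge-m\delta\nu(H)$. Apply this to $\ord_t$ and to the negative of the degree in each free variable. These are finitely many valuations, independent of $\delta$, so (3) follows.
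\end{proof}

When we specialize, we must keep the norm $g$ from acquiring a large valuation. We arrange this by perturbing the specialization.

\begin{lemma}\label{lem.laurent}
Suppose $R^+\subseteq A\subseteq K$ with $A$ integrally closed, and $\tau\in K^\times$. Let $A_+$, $A_-$ and $A_{\pm}$ be the integral closures in $K$ of $A[\tau]$, $A[\tau^{-1}]$ and $A[\tau,\tau^{-1}]$. Then the difference map $A_+\oplus A_-\to A_\pm$ has kernel $A$ and $v$-almost zero cokernel.
\end{lemma}
\begin{proof}
Every valuation ring contains $\tau$ or $\tau^{-1}$, so $A_+\cap A_-=A$. Let $\zeta\in A_\pm$ satisfy $\zeta^n+\sum\alpha_{ij}\tau^j\zeta^{n-i}=0$, with $\alpha_{ij}\in A$ and $|j|\le r$. Choose $0\ne b\in\m$ that multiplies $\zeta$, $\tau^{\pm1}$ and all $\alpha_{ij}$ into $R^+$. Put $\pi=b^{n+r+1}$. For a tuple $\lambda$ of rational numbers, define $\sigma_\lambda:\Sigma\to K$ on the free variables by
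\[
a_{ij}\mapsto\alpha_{ij}+\pi\lambda_{ij},\qquad z\mapsto\zeta+\pi\lambda_z,\qquad t\mapsto\tau(1+\pi\lambda_t).
\]
The element $1+\pi\lambda_t$ is a unit of $R$. By the choice of $\pi$, we have $\sigma_\lambda(a_{n0})\in\alpha_{n0}+R^+$. So every $\sigma_\lambda(a_{ij})$ lies in $A\cap b^{-1}R^+$.

Given $\delta$, take $c,z_\pm,m,g$ from Lemma \ref{lem.universal}. Below, $C_1$ and $C_2$ are independent of $\delta$. For some $0\le j_0\le C_1m\delta$, the element $t^{j_0}g$ is a polynomial of degree at most $C_1m\delta$ in the free variables. Consider $\sigma_\lambda(t^{j_0}g)$ as a polynomial in $\lambda$. One of its top degree coefficients is a nonzero rational multiple of $\pi^e\tau^j$, with $0\le j\le e\le C_1m\delta$. The residue field of $v$ contains $\Q$. So for some rational $\lambda$, the value of this polynomial has valuation equal to the least valuation of its coefficients. For that $\lambda$ we get $v(\sigma_\lambda(g))\le C_2m\delta$.

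The minimal polynomial of $c$ has coefficients in the normal ring $\Sigma$. Its specialization has a root in $K$ of valuation at most $C_2\delta$. Extend $\sigma_\lambda$ to $\sigma:\Sigma^+\to K$ by sending $c$ to this root, and put $c'=b^{2\delta}\sigma(c)$. Lemma \ref{lem.universal}(2) gives $c'\in R^+$, and (1) gives $c'\sigma(z)\in A_++A_-$. Since $\sigma(z)-\zeta\in R^+$, also $c'\zeta\in A_++A_-$. Finally, $v(c')\le(C_2+2v(b))\delta$, which tends to $0$ with $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.almost}]
Embed $Y$ in a projective space over $R$. Let $\tau_1,\dots,\tau_s\in K^\times$ be all the ratios of those coordinates that are not identically zero on $Y$. Let $Y_0\subseteq(\PP^1_R)^s$ be the closure of the point $(\tau_1,\dots,\tau_s)$. At each point of $Y_0$ the coordinates are totally ordered by divisibility, so $Y_0$ maps to $Y$. Let $Y_0^+$ be the normalization of $Y_0$ in $K$. It is a limit of finite covers of $Y_0$, each dominated by a regular alteration. So $H^i(Y,\cO_Y)\to\cA^i$ factors through an $R^+$-linear map $H^i(Y_0^+,\cO)\to\cA^i$.

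The standard covers of the $s$ factors $\PP^1$ give a complex $C_s$ that computes $H^\bullet(Y_0^+,\cO)$. It is built inductively from $C_0=R^+$. The terms of $C_{l-1}$ are finite sums of rings $A$ as in Lemma \ref{lem.laurent}, and $C_l$ is obtained by replacing each $A$ with $[A_+\oplus A_-\to A_\pm]$ for $\tau=\tau_l$. By that lemma, the cone of $C_{l-1}\to C_l$ has $v$-almost zero cohomology. Hence $H^i(C_s)$ is $v$-almost zero for $i>0$.
\end{proof}

\begin{corollary}\label{cor.koszul}
Suppose $\x=x_1,\dots,x_d$ is a system of parameters. The following modules are $v$-almost zero for every $v$:
\begin{enumerate}
\item the Koszul cohomology $H^j(x_1,\dots,x_k;\HH)$, for $j>0$ and $k\le d$;
\item the kernel and cokernel of $\iota:R^+/\x R^+\to\Ann_\HH(\x)$, $r\mapsto[r/x_1\cdots x_d]$.
\end{enumerate}
\end{corollary}
\begin{proof}
The Koszul complex on $\x$ is supported at $\m$. So \eqref{eq.GR} gives, in the limit, a spectral sequence of $R^+$-modules
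\[
H^p(\x;\cA^q)\Rightarrow H^{p+q-d}(\x;\HH).
\]
The terms with $q>0$ are $v$-almost zero, and the terms with $p>d$ vanish. Up to sign, $\iota$ is the edge map from $(p,q)=(d,0)$. This proves (2), and (1) for $k=d$. As $\HH$ is $\m$-power torsion,
\[
H^j(x_1,\dots,x_k;\HH)=\varinjlim_tH^j(x_1,\dots,x_k,x_{k+1}^t,\dots,x_d^t;\HH),
\]
which gives (1) in general.
\end{proof}

\section{Colon-capturing and big Cohen-Macaulay modules}\label{sec.cc}

\begin{theorem}\label{thm.main}
In Setting \ref{set}, there is a balanced big Cohen-Macaulay $R$-module $B$ such that $L_M^{\calt}=L_M^{\cl_B}$ for all finitely generated $L\subseteq M$.
\end{theorem}
\begin{proof}
For each $v$, let $\Theta_v\subseteq(R^+)^{\mathbb N}$ be the multiplicative set of sequences $(c_n)$ with $v(c_n)\to0$. The functor $\Phi_v(M)=\Theta_v^{-1}(M^{\mathbb N})$ on $R^+$-modules is exact, and it kills $v$-almost zero modules. Set
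\[
N=\prod_v\Phi_v(\HH),\qquad B=N^\vee .
\]
By Proposition \ref{prop.top}, the diagonal map $\HH\to N$ is injective.

By Corollary \ref{cor.koszul}, $H_1(x_1,\dots,x_k;B)=H^1(x_1,\dots,x_k;N)^\vee=0$ for every partial system of parameters. Also $B/\m B=\Hom(R/\m,N)^\vee$ is nonzero, because $N$ contains the nonzero $\m$-power torsion module $\HH$. So $B$ is balanced big Cohen-Macaulay.

Let $M$ be finitely generated and $u\in M$. If every map $M\to N$ kills $u$, then so does every map $M\to\HH$, since $\HH\subseteq N$. Conversely, suppose every map $M\to\HH$ kills $u$. As $M$ is finitely presented, the class of target modules with this property is closed under products and filtered colimits. Each $\Phi_v(\HH)$ is a filtered colimit of copies of $\HH^{\mathbb N}$, so $N$ is in this class. Lemma \ref{lem.dual} now gives $0_M^{\calt}=0_M^{\cl_B}$.
\end{proof}

\begin{corollary}\label{cor.gcc}
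Suppose $x_1,\dots,x_d$ is a system of parameters.
\begin{enumerate}
\item \emph{(Generalized colon capturing.)} Let $J=(x_1,\dots,x_k)$ with $k<d$. Let $M$ be finitely generated, $f:M\to R/J$ a linear map, and $y\in M$ an element with $f(y)=x_{k+1}+J$. Then
\[
(Ry)_M^{\calt}\cap\ker f\subseteq(Jy)^{\calt}_M.
\]
\item For all ideals $I,J$ of $P=\Q[x_1,\dots,x_d]_{(x_1,\dots,x_d)}$, we have $(IR)^{\calt}:JR=((I:_PJ)R)^{\calt}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Let $u$ be in the left side and let $b\in B$. Write $u\otimes b=y\otimes b'$. Applying $f\otimes B$ gives $x_{k+1}b'\in JB$. So $b'\in JB$, and $u\otimes b$ lies in the image of $Jy\otimes B$.

(2) The module $B$ is balanced big Cohen-Macaulay over the regular local ring $P$, hence flat over $P$ \cite[6.7]{HH92}. So $IB:_BJ=(I:_PJ)B$. Thus $rJB\subseteq IB$ if and only if $rB\subseteq(I:_PJ)B$.
\end{proof}

\section{Canonical alteration closure is not an algebra closure}\label{sec.example}

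Let $X$ be a smooth, geometrically connected projective $\Q$-variety of dimension $d-1\ge2$, with $\cO_X(1)$ very ample. Let $\cE$ be a vector bundle on $X$. Put
\[
S=\bigoplus_{j\ge0}H^0(X,\cO_X(j)),\qquad R=S_{S_+},\qquad Q=\bigoplus_{j\ge0}H^0(X,\cE^*(j)).
\]
Let $x_1,\dots,x_d\in S_1$ have no common zero on $X$, and write $\x^k=(x_1^k,\dots,x_d^k)$. Fix generators $e_j$ of $Q$ of degrees $\alpha_j$, and defining relations $\sum_jp_{ij}e_j$ of degrees $\beta_i$.

\subsection{A criterion for membership}

\begin{proposition}\label{prop.criterion}
Let $a$ be an integer, and suppose $H^0(X',f^*\cE(a))=0$ for every regular alteration $f:X'\to X$. For $k\gg0$, every element of degree $dk-a$ in the $R$-module $M=Q/\x^kQ$ lies in $0_M^{\calt}$.
\end{proposition}
\begin{proof}
Let $v_0$ be the valuation of $R$ given by the degree of the lowest term. For $r\in R^+$, let $\ord(r)$ be the minimum of $v(r)$ over all extensions $v$ of $v_0$. By the Newton polygon, the $l$th coefficient $g_l\in R$ of the minimal polynomial of $r$ satisfies $v_0(g_l)\ge l\ord(r)$. In particular, if $\ord(r)\ge dk$ then $r$ is integral over $(\x^k)^d$. In that case Lemma \ref{lem.BS} gives
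\begin{equation}\label{eq.kill}
\iota(r)=r\,[1/(x_1\cdots x_d)^k]=0\quad\text{in }\HH.
\end{equation}

Take $k>a+\max\beta_i$ and $u\in Q_{dk-a}$. Suppose that some $\psi:M\to\HH$ has $\psi(u)\ne0$. Apply Proposition \ref{prop.top} to $\psi(u)$, and apply Corollary \ref{cor.koszul}(2) to $\x^k$. After multiplying $\psi$ by an element of small valuation, we still have $\psi(u)\ne0$, and moreover
\[
\psi(e_j)=\iota(r_j)\quad\text{for some }r_j\in R^+\text{ with }\sum_jp_{ij}r_j\in\x^kR^+\text{ for all }i.
\]
Put $e=\min_j(\ord(r_j)-\alpha_j)$. If $e\ge a$, then \eqref{eq.kill} gives $\psi(u)=0$. Hence $e<a$.

Choose an extension $v$ at which the minimum $e$ is attained, and choose a compatible system of roots of $x_1$. Let $\rho_j$ be the residue of $r_j/x_1^{e+\alpha_j}$ at $v$. The $\rho_j$ are algebraic over $\Q(X)$ and not all zero. Choose $f:X'\to X$ on which they are rational functions. Since $k>e+\beta_i$, they satisfy
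\[
\sum_j\frac{p_{ij}}{x_1^{\beta_i-\alpha_j}}\,\rho_j=0 .
\]
Reducing the minimal polynomial of $r_j$ gives a monic equation for $\rho_j$. Its $l$th coefficient is either zero or of the form $g/x_1^{l(e+\alpha_j)}$ with $g\in S_{l(e+\alpha_j)}$. So the poles of $\rho_j$ are bounded by $(e+\alpha_j)f^*\Div(x_1)$. Therefore $e_j\mapsto\rho_jx_1^{a+\alpha_j}$ defines a nonzero map $f^*\cE^*\to f^*\cO_X(a)$. This contradicts the hypothesis, so Lemma \ref{lem.dual} applies.
\end{proof}

\subsection{The example}
Let $t_1,t_2,t_3$ be coordinates on $\PP^2_\Q$ and put $t_0=0$. The six lines $t_i=t_j$ have four triple points. At the $l$th one, the three $t_i$ with $i\ne l$ agree. Let $X_0$ be the blowup of these points, with exceptional curves $F_0,\dots,F_3$, and let $\ell$ be the pullback of a line. The four $F_l$ and the strict transforms of the six lines form a simple normal crossings divisor $D$.

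Write local sections of $\cO(2\ell)\oplus\cO(\ell)$ as polynomials $\phi(s)=\phi_0+\phi_1s$. Let $\cE_0$ be the subsheaf on which $\phi(t_i)$ vanishes along $F_l$ whenever $i\ne l$. Near $F_l$ it equals $\cO(-F_l)\cdot1\oplus\cO\cdot(s-t_i)$, so it is locally free.

\begin{lemma}\label{lem.KS}
There is an injection $\cE_0\to\Omega^1_{X_0}(\log D)$.
\end{lemma}
\begin{proof}
Let $g(s)=\prod_{i=0}^3(s-t_i)$ and $c_i=\phi(t_i)/g'(t_i)$. Set $\theta(\phi)=\sum_{i=0}^3c_i\,dt_i$. The residue theorem gives $\sum c_i=\sum t_ic_i=0$. So $\theta(\phi)$ is a rational $1$-form on $\PP^2$, and the construction is symmetric in the four indices. It is regular away from $D$. It vanishes only if all $c_i=0$, that is, only if $\phi=0$.

Along the line $t_i=t_j$, the functions $c_i$ and $c_j$ have at most simple poles. The other two are regular, and hence so is $c_i+c_j$. Thus $\theta(\phi)-c_i\,d(t_i-t_j)$ is regular there, and $\theta(\phi)$ is logarithmic.

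Near $F_3$ set $t_3=1$, so that $\theta(\phi)=\sum_{i=1}^2t_ic_i\,d\log t_i$. Along $F_3$ the order of $t_ic_i$ is at least $1+1-2=0$. So $\theta(\phi)$ is logarithmic along every component of $D$. This suffices, as $\Omega^1_{X_0}(\log D)$ is locally free.
\end{proof}

Resolve the rational map $\PP^2\dashrightarrow X_0$ given by sixth powers of the coordinates. This produces a regular alteration $X_1\to X_0$ on which $\ell\sim6\mu$, with $\mu$ big. Embed $X_1\times\PP^{d-3}$ in a projective space with general coordinates. Let $X$ be its preimage under the map that raises all coordinates to the $n$th power. Then $X$ is smooth by Bertini's theorem and geometrically connected by the Fulton-Hansen theorem. We give $X$ the very ample bundle $\cO_X(1)$ of its embedding. Omitting pullbacks from the notation, set
\[
\cE=\cE_0\otimes\cO_X(-\mu)\subseteq\cO_X(11\mu)\oplus\cO_X(5\mu),\qquad a=2d-1 .
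\]
The class $\cO_X(n)$ is pulled back from a fixed class on $X_1\times\PP^{d-3}$. So we may fix $n$ so large that $\mu-a\,\cO_X(1)$ is big on the fibers of $X\to\PP^{d-3}$.

\begin{lemma}\label{lem.nosec}
We have $H^0(X',f^*\cE(a))=0$ for every regular alteration $f:X'\to X$.
\end{lemma}
\begin{proof}
Restrict a nonzero section to a component of a general geometric fiber over $\PP^{d-3}$. After blowing up, we obtain a smooth projective surface $X''$, generically finite over $X_0$, on which the preimage $D''$ of $D$ has simple normal crossings. By Lemma \ref{lem.KS}, the big line bundle $\mu-a\,\cO(1)$ injects into $\Omega^1_{X''}(\log D'')$. But by the Bogomolov-Sommese theorem \cite[Corollary 6.9]{EV}, an invertible subsheaf of this bundle has Iitaka dimension at most $1$.
\end{proof}

In contrast, $\cE$ has many sections after twisting by a canonical sheaf. Let $Y$ be an integral regular alteration, projective over $S$ or over $R$, on which $\x\cO_Y$ is invertible. Then $Y$ maps to the total space of $\cO_X(-1)$. So there is a map $\rho:Y\to X$ with $\cO_Y(1):=\rho^*\cO_X(1)=\x\cO_Y$. Let $U\subseteq X$ be the preimage of $X_0\setminus D$.

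Let $p:\PP\to Y$ be the $\PP^1$-bundle that compactifies the total space of $\cO_Y(\ell)$, with fiber coordinate $s$. It has sections $\Sigma_i=\{s=t_i\}$ and $\Sigma_\infty$. The class $\zeta=\Sigma_\infty+\ell\sim\Sigma_i$ is globally generated and $p$-ample. Put
\[
\Delta=\tfrac23\sum_{i=0}^3\Sigma_i+\tfrac16\Sigma_\infty,\qquad \mathcal M=3\zeta-\mu,\qquad
\cG_Y=p_*\big(\omega_\PP\otimes\cO(\mathcal M)\otimes\cJ(\PP,\Delta)\big),
\]
where $\cJ$ is the multiplier ideal. Since $K_{\PP/Y}\sim-\Sigma_0-\Sigma_\infty$, we have
\begin{equation}\label{eq.classes}
\mathcal M-\Delta\sim_\Q\tfrac16\zeta,\qquad K_{\PP/Y}+\mathcal M\sim\zeta+5\mu .
\end{equation}

\begin{lemma}\label{lem.G}
We have $\cG_Y\subseteq\omega_Y\otimes\rho^*\cE$, with equality over $U$. Furthermore, $H^i(Y,\cG_Y(j))=0$ for all $i>0$ and $j\ge0$.
\end{lemma}
\begin{proof}
By \eqref{eq.classes}, the class $\mathcal M-\Delta+j\,\cO_Y(1)$ is nef and big both over $Y$ and over the base ring. Relative Kawamata-Viehweg vanishing for multiplier ideals \cite[Section 9.4]{Laz}, applied to both maps, gives the last statement.

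By \eqref{eq.classes} again, $\cG_Y$ is a subsheaf of $\omega_Y\otimes(\cO(11\mu)\oplus\cO(5\mu))$. It consists of those $\phi_0+\phi_1s$ that lie in the multiplier ideal. Over $U$ the five sections are disjoint and have coefficients less than $1$, so there is no condition there.

Let $G\subseteq Y$ be a prime divisor along which the pullback of $F_l$ has order $r>0$, and let $i\ne l$. Let $\nu$ be the monomial valuation that gives value $1$ to an equation of $G$ and value $r$ to $s-t_i$. Its log discrepancy is $1+r$. Three of the $\Sigma_j$ have value at least $r$, so $\nu(\Delta)\ge2r$. A section $\phi$ of the multiplier ideal therefore has $\nu(\phi)+1+r>2r$. Thus $\ord_G\phi(t_i)\ge\nu(\phi)\ge r$. These are the conditions that define $\rho^*\cE$.
\end{proof}

Choose the $x_i$ so that $V=V(x_1,\dots,x_{d-1})\subseteq X$ is a reduced finite subscheme of $U$. Choose $\lambda\in Q_m$, for some $m\ge0$, that vanishes at no point of $V$. A section $\phi$ of $\omega_Y\otimes\rho^*\cE$ defines an $S$-linear map $Q\to W_Y$, by pairing $Q_j$ into $\Gamma(\omega_Y(j))\subseteq W_Y$.

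\begin{lemma}\label{lem.solve}
For each $w\in W_Y$ there is $\phi\in\Gamma(\cG_Y)$ with
\[
\phi(\lambda)\equiv x_d^{m+d-1}w\mod(x_1,\dots,x_{d-1})W_Y.
\]
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the Koszul resolution of $\cO_V(d-1)$ on $X$. Its terms are sums of $\cO_X(j)$ with $0\le j\le d-1$. Consider
\[
\cG_Y\otimes\rho^*\mathcal K\longrightarrow\omega_Y\otimes\rho^*(\cE\otimes\mathcal K)\xrightarrow{\ \lambda\ }\omega_Y(m)\otimes\rho^*\mathcal K .
\]
The first map is a quasi-isomorphism, since $V\subseteq U$. The second has a section in the derived category, since $\lambda:\cE|_V\to\cO_V(m)$ is split surjective. So the composite is surjective on degree zero hypercohomology. The terms of the two outer complexes have no higher cohomology, by Lemma \ref{lem.G} and Kawamata-Viehweg vanishing. Hence
\[
\Gamma(\cG_Y(d-1))\longrightarrow\Gamma(\omega_Y(m+d-1))\big/(x_1,\dots,x_{d-1})\Gamma(\omega_Y(m+d-2))
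\]
is surjective. Lift $x_d^{m+d-1}w$, and note that $\cG_Y(d-1)\subseteq\cG_Y$.
\end{proof}

Now consider the class
\[
\gamma=\left[\frac{\lambda}{x_1\cdots x_{d-1}x_d^{m+d}}\right]\in H^d_{S_+}(Q),
\]
which has degree $-a$. By Proposition \ref{prop.criterion} and Lemma \ref{lem.nosec},
\begin{equation}\label{eq.gamma}
\gamma\text{ is the image of an element }\tilde\gamma\in0_M^{\calt},\text{ where }M=Q/\x^kQ\text{ and }k\gg0 .
\end{equation}

\begin{theorem}\label{thm.noalg}
There is no $R$-algebra $C$ for which $\calt$ and $\cl_C$ agree on all finitely generated modules.
\end{theorem}
\begin{proof}
Write $\lambda=\sum\lambda_je_j$, and consider the linear system in unknowns $\xi_j,b_i$:
\[
\sum_jp_{ij}\xi_j=0\ \text{ for all }i,\qquad \sum_j\lambda_j\xi_j+\sum_{i<d}x_ib_i=x_d^{m+d-1}.
\]
Abbreviate it as $\mathbf A\mathbf y=\mathbf b$. By Lemma \ref{lem.solve}, the system $\mathbf A\mathbf y=\mathbf bw$ is solvable in $W_Y$ for all $w\in W_Y$ and a cofinal family of $Y$. That is, $\mathbf b\in(\im\mathbf A)^{\calt}$.

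Suppose $C$ exists. Then the system is solvable in $C$. So there is a linear map $\xi:Q\to C$ with $\xi(\lambda)\equiv x_d^{m+d-1}$ modulo $(x_1,\dots,x_{d-1})C$. It follows that $\xi(\gamma)=[1/x_1\cdots x_d]$ in $H^d_\m(C)$.

On the other hand, \eqref{eq.gamma} gives $\tilde\gamma\otimes1=0$ in $M\otimes C$. Extending $\xi$ to a $C$-linear map, we get $\xi(\gamma)=0$. Hence for some $j$,
\[
(x_1\cdots x_d)^{j-1}\in\x^jC\cap R=(\x^j)^{\calt}.
\]
By Corollary \ref{cor.gcc}(2), this gives $1\in(\x)^{\calt}$. Then $B=\x B$, which is impossible.
\end{proof}

\section{Connections to positive characteristic}

We keep the notation of Section \ref{sec.example}, and take $Y\to\Spec S$ to be the total space of $\cO_X(-1)$.

\begin{theorem}\label{thm.persist}
There are a homogeneous $S_+$-primary ideal $I$, an element $u\in I^{\calt}$, and a normal domain $T\supseteq S$ of finite type over $S$, such that $u\notin(IT)^{\calt}$.
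\end{theorem}
\begin{proof}
Let $N=\Hom_S(Q,\omega_S)$, a finitely generated torsion-free graded module. Local duality identifies $H^d_{S_+}(Q)$ with the graded $\Q$-dual $N^*$. The pairing of $\eta$ with $\phi$ is the residue of $\phi(\eta)\in H^d_{S_+}(\omega_S)$. Apply Lemma \ref{lem.solve} to $w=dx_1\wedge\dots\wedge dx_d\in W_Y$. We get $\phi\in\Gamma(\cG_Y)\subseteq N$ with $\phi(\gamma)=[w/x_1\cdots x_d]$. The residue of this class is the rank of $S$ over $\Q[\x]$. So $\langle\gamma,\phi\rangle\ne0$.

\emph{The ideal.} The image of $M$ in $N^*$ lies in $\bigoplus_{j\le j_0}N_j^*$ for some $j_0$. We claim that this finite length module lies in a cyclic submodule of $N^*$. Fix a large integer $e$ and $j\le j_0$. For each $0\ne\phi'\in N_j$, the space $S_{e-j}\phi'$ has dimension $\dim S_{e-j}$. So the functionals $\vartheta\in N_e^*$ that vanish on one of these spaces lie in a subvariety of codimension at least $\dim S_{e-j}-\dim N_j+1$. For $e\gg0$ this is positive for each of the finitely many relevant $j$. A general $\vartheta$ thus makes $N_j\to S_{e-j}^*$ injective. Dually, $S_{e-j}\vartheta=N_j^*$, which proves the claim.

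Let $I=\Ann_S\vartheta$ and write $\gamma=u\vartheta$. Apply functoriality to the map $M\to S\vartheta\cong S/I$. By \eqref{eq.gamma} we get $u\in(IR)^{\calt}$. As $I$ is $S_+$-primary, and alterations of $S$ localize to alterations of $R$, also $u\in I^{\calt}$. Now $\vartheta$ vanishes on $IN$, while $\langle\vartheta,u\phi\rangle=\langle\gamma,\phi\rangle\ne0$. Therefore
\begin{equation}\label{eq.notin}
u\,\Gamma(\cG_Y)\not\subseteq I\,\Gamma(\cG_Y).
\end{equation}

\emph{The ring $T$.} Choose an integral projective regular alteration $\kappa:Z\to\PP$ such that $\kappa^*\Delta$ has integer coefficients and simple normal crossings support. The trace maps $\kappa_*\omega_Z(-\kappa^*\Delta)$ onto $\omega_\PP\otimes\cJ(\PP,\Delta)$, and pullback of forms splits it up to a scalar; see \cite[Theorem 9.5.42]{Laz} and \cite[Theorem 8.1]{BST}. Put $A=\kappa^*(\mathcal M-\Delta)$. Then $\Gamma(\cG_Y)$ is a quotient of the $S$-module $\Gamma(Z,K_Z+A)$.

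By \eqref{eq.classes}, $A$ is semiample and big over $S$. So $T=\bigoplus_{j\ge0}\Gamma(Z,jA)$ is a normal domain of finite type over $S$. The total space $Z'$ of $\cO_Z(-A)$ is a resolution of $\Spec T$, and
\[
\Gamma(\omega_{Z'})=\bigoplus_{j>0}\Gamma(Z,K_Z+jA).
\]
Thus $\Gamma(\cG_Y)$ is a quotient of $\Gamma(\omega_{Z'})$ as an $S$-module. By \eqref{eq.notin}, $u\,\Gamma(\omega_{Z'})\not\subseteq I\,\Gamma(\omega_{Z'})$, and so $u\notin(IT)^{\calt}$.
\end{proof}

\begin{corollary}\label{cor.modp}
Choose any finite type model over $\mathbb Z$ of $S$, $I$ and $u$. Then $u_p\notin I_p^*$ for all $p\gg0$.
\end{corollary}
\begin{proof}
Spread out $T$ as well, together with the ideal $J=I\Gamma(\omega_{Z'}):_T\Gamma(\omega_{Z'})$. We saw that $u\notin J$, so $u_p\notin J_p$ for $p\gg0$ by generic freeness. By \cite[Section 7.1]{EMRS}, for $p\gg0$ the tight closure of an ideal is contained in the reduction of its closure with respect to any fixed regular alteration. That is, $(IT_p)^*\subseteq J_p$. Tight closure is persistent for maps of finitely generated $\mathbb F_p$-algebras \cite[Theorem 6.24]{HH94}. So $I_p^*T_p\subseteq(IT_p)^*\subseteq J_p$, and hence $u_p\notin I_p^*$.
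\end{proof}

\section{Further questions}

The obstruction in Lemma \ref{lem.nosec} needs a surface, so our examples start in dimension three. We have not decided the remaining case.

\begin{question}
Is canonical alteration closure induced by a big Cohen-Macaulay algebra in dimension two?
\end{question}

Theorem \ref{thm.main} also leaves open the question from \cite{EMRS} of generalized colon capturing for the Hironaka preclosure. Finally, Corollary \ref{cor.modp} rests only on the failure of persistence, which suggests a repaired comparison with tight closure.

\begin{question}
Suppose $R$ is a domain of finite type over $\Q$, and $u\in(IT)^{\calt}$ for every finite type $R$-algebra $T$ that is a domain. Is $u_p\in I_p^*$ for infinitely many $p$?
\end{question}

\end{document}
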